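\documentclass[oneside,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Kad}{K_{ad}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Complete Sets of Measurements by Length and Area]
{Complete Sets of Multiple Frequency Measurements by Length and Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alberti's theorem that $d+1$ fixed illuminations and finitely
many frequencies make the solutions of $-\dv(a\nabla u)-kqu=0$, and two associated
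determinants, locally non-zero. The known planar proofs rest on a
Rad\'o--Kneser--Choquet theorem for variable coefficients. We derive what is needed
directly from Stokes' formula and the Cauchy--Schwarz inequality along rays, treating
interior and boundary points at once. Beyond the solvability of the Dirichlet problem,
the only elliptic theory used is the Schauder estimate and the weak maximum principle.
\end{abstract}
\maketitle

\section{Introduction}

On a bounded domain $\Omega\subseteq\R^{d}$, $d\in\{2,3\}$, boundary values
$\varphi_1,\dots,\varphi_{d+1}$ and a frequency $k$ determine the solutions of the
Helmholtz problems
\begin{equation}\label{eq:helm}
\left\{\begin{array}{ll}
-\dv(a\,\nabla u_k^i)-k\,q\,u_k^i=0 & \text{in }\Omega,\\
u_k^i=\varphi_i & \text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Reconstruction methods in hybrid imaging require the three quantities
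\begin{equation}\label{eq:zeta}
\zeta_k^1=u_k^1,\qquad
\zeta_k^2=\det\begin{bmatrix}\nabla u_k^2&\cdots&\nabla u_k^{d+1}\end{bmatrix},\qquad
\zeta_k^3=\det\begin{bmatrix}u_k^1&\cdots&u_k^{d+1}\\
\nabla u_k^1&\cdots&\nabla u_k^{d+1}\end{bmatrix}
\end{equation}
to stay away from zero. Alberti \cite{A13} found boundary values, independent of $a$ and
$q$, which achieve this when $k$ may be selected, point by point, from a suitable finite
set. In dimension three $a$ has to be near a constant matrix. For estimates on the number
of frequencies see \cite{A15,AC15}, and for a general account see \cite{AC18}.

These works reduce the question to $k=0$ by analytic continuation. The reduction is soft,
and so is the perturbation argument that settles $d=3$. The difficulty lies in the plane,
where one has to show that a solution $v$ of $\dv(a\nabla v)=0$ has no critical point if
its trace rises once and falls once along $\partial\Omega$. In \cite{A13} the corresponding
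fact about Jacobians is quoted from Bauman, Marini and Nesi \cite{BMN}.

The shortest earlier proof we know for H\"older coefficients is that of Alessandrini and
Nesi \cite[Lemmas 2.2 and 2.4]{AN18}, which builds on \cite{AM,LN}. One forms the map
$f=(v,\tilde v)$, with $\tilde v$ the stream function of $v$, and factors it into a
quasiconformal homeomorphism and a holomorphic function. Kneser's analysis of level lines
then shows that $f$ is injective. Schauder theory for the Beltrami equation of $f^{-1}$
gives $\nabla v\ne0$ in $\Omega$. Boundary points need a separate argument, based on a Hopf
lemma \cite{FG,AN15}. Another classical route starts from the Hartman--Wintner description
of a solution near a critical point, see \cite{Al87}.

The contribution of this note is to replace that chain by a single computation. We estimate
the Dirichlet integral of $\log(|f|^2+\eps^2)$ near a supposed critical point, from above
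by Stokes' formula and from below along rays. The lower bound exceeds the upper one. No
factorization, local expansion, unique continuation theorem, study of level lines or Hopf
lemma is used, and we never need to know that $f$ is open or injective.

The tools are old. Comparing length and area is Gr\"otzsch's method \cite{Ah}, and Gill and
Rohde \cite{GR} use it, in the form of modulus estimates, for quasiconformal homeomorphisms
with H\"older dilatation. Controlling the zero set of a map by a logarithmic energy is an
idea from Reshetnyak's theory \cite{Re}. Our area inequality is an integrated substitute
for the injectivity theorem of Leonetti and Nesi \cite{LN}. What we have not found
elsewhere is the observation that this inequality can be read off the Dirichlet data, and
that it is enough to exclude critical points in all of $\Ob$. The continuation in $k$, the
division by $u_0^1$ and the perturbation for $d=3$ are Alberti's ideas; we prove these
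steps in full, in condensed form.

Section \ref{sec:main} contains the statements. Section \ref{sec:helm} records the
elliptic estimate we rely on and the dependence on $k$. The theorems are proved in Section
\ref{sec:multi}.

As for notation, $|A|$ is the operator norm of a matrix $A$, $B(x,r)$ is an open ball and
$p^\perp=(-p_2,p_1)$ for $p\in\R^2$. Equations are meant in the weak sense.

\section{Main Results}\label{sec:main}

Fix $\alpha\in(0,1)$ and a bounded $\Cl^{1,\alpha}$ domain $\Omega$. The matrix
$a\in\Cl^{0,\alpha}(\Ob;\R^{d\times d})$ is symmetric and positive definite on $\Ob$, and
$q\in L^\infty(\Omega)$ has a positive lower bound. The Dirichlet eigenvalues of
\eqref{eq:helm} form a closed discrete set $\Sigma\subseteq\C$, and $0\notin\Sigma$. The
set $\Kad\subseteq\C$ of admissible frequencies is only required to have an accumulation
point in $\C\setminus\Sigma$. Thus it may be a non-degenerate interval, a non-constant
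curve, or a sequence of distinct numbers with limit outside $\Sigma$. An
\emph{illumination} is the trace of a real function in $\Cl^{1,\alpha}(\Ob)$.

\begin{defn}
Let $K\subseteq\Kad\setminus\Sigma$ be finite. We call
$K\times\{\varphi_1,\dots,\varphi_{d+1}\}$ a \emph{complete set of measurements} in
$\Omega$ if there is $c>0$ such that each $x\in\Omega$ admits some $k\in K$ with
\[
|\zeta_k^j(x)|\ge c,\qquad j=1,2,3.
\]
\end{defn}

\begin{defn}
For $d=2$, a pair of illuminations is \emph{convex} if, as a map $\partial\Omega\to\R^2$,
it has non-zero tangential derivative everywhere and is a bijection onto the boundary of a
bounded convex domain.
\end{defn}

The planar result reads as follows.

\begin{thm}\label{thm:2d}
Let $d=2$ and let $\varphi_1,\varphi_2,\varphi_3$ be illuminations. Assume that
$\varphi_1>0$ or $\varphi_1<0$ on $\partial\Omega$, and that the pairs
$(\varphi_2,\varphi_3)$ and $(\varphi_2/\varphi_1,\varphi_3/\varphi_1)$ are convex. Then
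$K\times\{\varphi_1,\varphi_2,\varphi_3\}$ is complete in $\Omega$ for some finite
$K\subseteq\Kad\setminus\Sigma$. In particular, this applies to $\{1,x_1,x_2\}$ when
$\Omega$ is convex.
\end{thm}

The ``BMN boundary conditions'' of \cite{A13} are traces of diffeomorphisms that send
$\partial\Omega$ onto a convex curve, so they are convex pairs. Hence Theorem \ref{thm:2d}
contains Theorems 2.2 and 4.8 of \cite{A13}. There, completeness in the whole of $\Omega$
is stated for $\Cl^2$ domains and Lipschitz $a$. Our proof has no use for this extra
regularity, which could also be removed by means of the Hopf lemma of \cite{FG}.

The spatial result is Theorem 2.3 of \cite{A13}, restated there as Theorem 4.12.

\begin{thm}\label{thm:3d}
Let $d=3$. For each constant symmetric positive definite matrix $a_0$ there is $\delta>0$
with the following property. If $\|a-a_0\|_{\Cl^{0,\alpha}}\le\delta$, then
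$K\times\{1,x_1,x_2,x_3\}$ is complete in $\Omega$ for some finite
$K\subseteq\Kad\setminus\Sigma$.
\end{thm}

The symmetry of $a$ plays no role in the proof of Theorem \ref{thm:3d}.

\section{The Helmholtz Equation}\label{sec:helm}

\subsection{Regularity}

We quote the Schauder estimate and the weak maximum principle in the following form.

\begin{prop}[{\cite[Theorems 8.1, 8.16, 8.33 and 8.34]{GT}}]\label{prop:GT}
Let $b\in\Cl^{0,\alpha}(\Ob;\R^{d\times d})$ be positive definite on $\Ob$. For
$h\in L^\infty(\Omega)$, $H\in\Cl^{0,\alpha}(\Ob;\R^d)$ and $\psi\in\Cl^{1,\alpha}(\Ob)$,
the unique $u\in\psi+H_0^1(\Omega)$ with $-\dv(b\nabla u)=h+\dv H$ belongs to
$\Cl^{1,\alpha}(\Ob)$, and
\[
\|u\|_{\Cl^{1,\alpha}}\le C(\Omega,b,\alpha)
\bigl(\|h\|_\infty+\|H\|_{\Cl^{0,\alpha}}+\|\psi\|_{\Cl^{1,\alpha}}\bigr).
\]
If $h=0$ and $H=0$, then $\min_{\partial\Omega}\psi\le u\le\max_{\partial\Omega}\psi$.
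\end{prop}

\subsection{Analyticity}

\begin{prop}\label{prop:analytic}
The maps $k\mapsto u_k^i$ are holomorphic from $\C\setminus\Sigma$ to $X=\Cl^1(\Ob;\C)$.
\end{prop}

\begin{proof}
For $u\in X$ let $Tu$ solve $-\dv(a\nabla Tu)=qu$ with zero trace. By Proposition
\ref{prop:GT} and the Arzel\`a--Ascoli theorem, $T$ is a compact operator on $X$. For
$k\notin\Sigma$ the operator $I-kT$ is injective, hence invertible, and its inverse is
holomorphic in $k$. The function $u=(I-kT)^{-1}u_0^i$ satisfies $u=u_0^i+kTu$. So it solves
\eqref{eq:helm}, and $u=u_k^i$.
\end{proof}

\section{Construction of Complete Sets of Measurements}\label{sec:multi}

\subsection{Preliminaries}

We first reduce both theorems to the frequency zero. Put $F_k=\zeta_k^1\zeta_k^2\zeta_k^3$.

\begin{lem}\label{lem:reduction}
If $F_0$ has no zero in $\Ob$, then $K\times\{\varphi_1,\dots,\varphi_{d+1}\}$ is complete
in $\Omega$ for some finite $K\subseteq\Kad\setminus\Sigma$.
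\end{lem}

\begin{proof}
By Proposition \ref{prop:analytic}, $F_k(x)$ is continuous in $x\in\Ob$ and holomorphic in
$k$ on the connected set $\C\setminus\Sigma$. As $F_0(x)\neq0$, it cannot vanish for all
$k\in\Kad\setminus\Sigma$. Thus the compact sets $\{x\in\Ob:F_k(x)=0\}$,
$k\in\Kad\setminus\Sigma$, have empty intersection, and so do finitely many of them, say
those with $k\in K$. Then $\max_{k\in K}|F_k|$ has a positive minimum $m$ on $\Ob$. If $N$
bounds all the $|\zeta_k^j|$ with $k\in K$, we can take $c=m/N^2$.
\end{proof}

\subsection{Complete Sets: The Plane}

Here $d=2$. Everything depends on the next lemma. Its content is known (compare
\cite{BMN,AN15,AN18}); the new proof closes this subsection.

\begin{lem}\label{lem:key}
Let $\partial\Omega$ be a Jordan curve and let $b\in\Cl^{0,\alpha}(\Ob;\R^{2\times2})$ be
symmetric and positive definite on $\Ob$. Let $v\in\Cl^{1,\alpha}(\Ob)$ solve
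$\dv(b\nabla v)=0$, with a non-constant trace $g$ such that:
\begin{enumerate}
\item[(i)] the positively oriented curve $\partial\Omega$ splits into an arc $\Gamma_+$ on
which $g$ is non-decreasing and an arc $\Gamma_-$ on which $g$ is non-increasing;
\item[(ii)] the tangential derivative of $g$ vanishes only where $g=\min g$ or $g=\max g$.
\end{enumerate}
Then $\nabla v\neq0$ everywhere in $\Ob$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
Let $b$ be as in Lemma \ref{lem:key}, and let $v_2,v_3\in\Cl^{1,\alpha}(\Ob)$ be solutions
of $\dv(b\nabla v)=0$ whose traces form a convex pair. Then $\partial\Omega$ is a Jordan
curve. On the boundary of a bounded convex $\Cl^1$ domain, a non-zero linear function is
non-constant and is monotone on the two arcs joining a minimum point to a maximum point. It
is stationary only at its extrema, because tangent lines are supporting lines. Hence Lemma
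\ref{lem:key} applies to every non-trivial linear combination of $v_2$ and $v_3$, which
means that
\begin{equation}\label{eq:jac}
\det\begin{bmatrix}\nabla v_2&\nabla v_3\end{bmatrix}\neq0\quad\text{in }\Ob.
\end{equation}

Write $u_i=u_0^i$. By the weak maximum principle, $\zeta_0^1=u_1$ has no zero in $\Ob$.
Neither has $\zeta_0^2$, by \eqref{eq:jac} with $b=a$ and $v_i=u_i$. Finally, take
$b=u_1^2a$ and $v_i=u_i/u_1$. The field $b\nabla v_i=u_1a\nabla u_i-u_ia\nabla u_1$ has
divergence $\nabla u_1\cdot a\nabla u_i-\nabla u_i\cdot a\nabla u_1=0$, so \eqref{eq:jac}
applies again. In the determinant $\zeta_0^3$, subtract $v_i$ times the first column from
the $i$-th column, for $i=2,3$. This gives
\[
\zeta_0^3=u_1^3\det\begin{bmatrix}\nabla v_2&\nabla v_3\end{bmatrix}\neq0
\quad\text{in }\Ob,
\]
and Lemma \ref{lem:reduction} concludes the proof.
\end{proof}

The freedom in $k$ does not allow one to avoid a statement like \eqref{eq:jac}.

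\begin{example}
For $\Omega=B(0,1)$, $a=I$, $q=1$ and $k\in(0,\infty)\setminus\Sigma$, separation of
variables gives $\nabla u_k^i(0)=\frac{\sqrt k}{2J_1(\sqrt k)}\nabla u_0^i(0)$, with $J_1$
the Bessel function. So $\zeta_k^2(0)$ is a multiple of $\zeta_0^2(0)$, and completeness
forces the harmonic extension of $(\varphi_2,\varphi_3)$ to have non-zero Jacobian at the
origin.
\end{example}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Suppose that $\nabla v(x_0)=0$ for some $x_0\in\Ob$. The substitution
$x=x_0+b(x_0)^{1/2}y$ replaces $b$ by $b(x_0)^{-1/2}\,b\,b(x_0)^{-1/2}$ and preserves the
hypotheses, as does adding a constant to $v$. So we assume $x_0=0$, $b(0)=I$ and $v(0)=0$.
Set
\[
\omega=2\pi\quad\text{if }0\in\Omega,\qquad\omega=\pi\quad\text{if }0\in\partial\Omega.
\]
The field $(b\nabla v)^\perp\in\Cl^{0,\alpha}(\Ob;\R^2)$ is curl free and $\Omega$ is simply
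connected. Hence it is the gradient of some $\tilde v\in\Cl^{1,\alpha}(\Ob)$ with
$\tilde v(0)=0$. The map $f=(v,\tilde v)$ satisfies $f(0)=0$ and $Df(0)=0$. Moreover
$|Df|\le(1+|b-I|)|\nabla v|$, because the matrix with rows $\nabla v$ and
$(\nabla v)^\perp$ has norm $|\nabla v|$. Therefore
\begin{equation}\label{eq:dist}
\det Df=\nabla v\cdot b\nabla v\ge0,\qquad |Df|^2\le\kappa\det Df,
\end{equation}
where $\kappa=(1+|b-I|)^2|b^{-1}|$ is continuous on $\Ob$ and $\kappa(0)=1$.

For $0<\eps<1/2$ define
\[
L=\log\frac1\eps,\qquad\rho(y)=\frac1{|y|^2+\eps^2},\qquad
w_\eps=\frac{\log(|f|^2+\eps^2)}{\log\eps^2}.
\]
All limits below are taken along a sequence $\eps\to0$. The functions $w_\eps$ are
uniformly bounded. They equal $1$ where $f=0$ and tend to $0$ elsewhere.

\smallskip
\emph{Step 1: area.} Let $M=\max_{\Ob}|f|$ and $P(s,t)=\int_{-M}^t\rho(s,\tau)\,d\tau$, so
that $0\le P(f)\le P(v,M)$. We use Stokes' formula, which extends from smooth maps to $f$
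by approximation in $\Cl^1(\Ob)$, and then discard the non-positive contribution of
$\Gamma_+$:
\[
\int_\Omega\rho(f)\det Df\,dx=-\int_{\partial\Omega}P(f)\,dg
\le-\int_{\Gamma_-}P(g,M)\,dg=\int_{\min g}^{\max g}\!\int_{-M}^M\rho(s,\tau)\,d\tau\,ds.
\]
The last integral is over a rectangle contained in $B(0,2M)$. If $0\in\partial\Omega$, then
$g(0)=0$ is $\min g$ or $\max g$ by (ii), and the rectangle lies in one half of this disc.
In both cases the integral is at most
$\omega\int_0^{2M}t\,(t^2+\eps^2)^{-1}dt=\omega L+O(1)$. Since
$|\nabla w_\eps|^2\le L^{-2}\rho(f)|Df|^2$, we deduce from \eqref{eq:dist} that
\begin{equation}\label{eq:area}
\limsup\,L\int_\Omega\frac{|\nabla w_\eps|^2}{\kappa}\,dx\le\omega.
\end{equation}
In particular $\nabla w_\eps\to0$ in $L^2(\Omega)$. The indicator function of $\{f=0\}$,
being the $L^1$ limit of $w_\eps$, thus has zero weak gradient and is a.e.\ constant in
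$\Omega$. As $v$ is continuous and not identically zero, it follows that $f\neq0$ almost
everywhere.

\smallskip
\emph{Step 2: length.} Choose $R>0$ such that $\kappa\le1+\alpha/2$ in
$U=\Omega\cap B(0,R)$. The unit vectors $e$ with $te\in U$ for all small $t>0$ fill an arc
of length $\omega$, because $\partial\Omega$ is $\Cl^1$. By Step 1 and Fubini's theorem,
for almost every such $e$ there is $\ell>0$ with $f(\ell e)\ne0$ and $te\in U$ for
$0<t\le\ell$. Fix $e$ and $\ell$, and put $r=\eps^{1/(1+\alpha)}$, so that $r<\ell$ for
small $\eps$. From $f(0)=0$ and $|Df(x)|\le C|x|^\alpha$ we get $|f(re)|\le C\eps$. Hence
$w_\eps(re)\to1$, whereas $w_\eps(\ell e)\to0$. By the Cauchy--Schwarz inequality,
\[
1+o(1)=|w_\eps(re)-w_\eps(\ell e)|^2
\le\Bigl(\log\frac\ell r\Bigr)\int_r^\ell|\nabla w_\eps(te)|^2\,t\,dt.
\]
Since $\log(\ell/r)=L/(1+\alpha)+\log\ell$, this yields
\[
\liminf\,L\int_{\{t>0\,:\,te\in U\}}|\nabla w_\eps(te)|^2\,t\,dt\ge1+\alpha.
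\]
We integrate in $e$ with Fatou's lemma and compare with \eqref{eq:area}:
\[
(1+\alpha)\,\omega\le\liminf\,L\int_U|\nabla w_\eps|^2\,dx
\le\Bigl(1+\frac\alpha2\Bigr)\omega.
\]
This is a contradiction.
\end{proof}

\subsection{Complete Sets: Three Dimensions}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Take $\delta$ so small that $a$ is positive definite on $\Ob$. Since $u_0^1=1$, we have
$\zeta_0^1=1$ and $\zeta_0^3=\zeta_0^2$. Let $e_1,e_2,e_3$ be the standard basis. For
$j=1,2,3$ the function $z_j=u_0^{j+1}-x_j\in\Cl^{1,\alpha}(\Ob)$ has zero trace and solves
\[
-\dv(a_0\nabla z_j)=\dv\bigl((a-a_0)(e_j+\nabla z_j)\bigr).
\]
Proposition \ref{prop:GT} gives
$\|z_j\|_{\Cl^{1,\alpha}}\le C\delta\,(1+\|z_j\|_{\Cl^{1,\alpha}})$ with
$C=C(\Omega,a_0,\alpha)$. Thus $\|z_j\|_{\Cl^{1,\alpha}}\le2C\delta$ as soon as
$C\delta\le1/2$. For $\delta$ small, the matrix with columns $e_j+\nabla z_j$ is then
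invertible at each point of $\Ob$. Its determinant is $\zeta_0^2$, so $F_0$ has no zero in
$\Ob$ and Lemma \ref{lem:reduction} applies.
\end{proof}

\end{document}
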